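\documentclass[10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\deq}{\stackrel{\mathrm{def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}

\begin{document}

\title[The weak Lefschetz property in a linear range]{The Weak Lefschetz Property for Complete Intersections in a Linear Range of Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper studies multiplication by a general linear form on an arbitrary
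Artinian complete intersection in characteristic zero. The weak Lefschetz
conjecture predicts that this map has maximal rank in every degree. We prove
it in a range of degrees that grows linearly with the number of variables.
For complete intersections of quadrics the range contains more than $45\%$ of
all degrees, and in six variables it contains all of them. We do not prove the
full conjecture: in general our method stops short of the middle degrees.

The problem goes back to the hard Lefschetz theorem. Stanley \cite{St} and
Watanabe \cite{Wa} proved maximal rank for monomial complete intersections,
and so for general ones. The question for all complete intersections was raised by
Reid, Roberts and Roitman \cite{RRR}. Harima, Migliore, Nagel and Watanabe
\cite{HMNW} settled it in three variables with the Grauert--M\"ulich theorem.

To describe what is known in more variables, let
\[
A=k[x_1,\dots,x_n]/(f_1,\dots,f_n)\ ,
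\]
where $k$ has characteristic zero and $f_1,\dots,f_n$ is a regular sequence of
forms of degrees $d_i\geq 2$. Write $h_j=\dim A_j$, let $s=\sum(d_i-1)$ be the
socle degree, and let $\ell$ be a general linear form. By duality, the conjecture
says that $\ell\colon A_j\to A_{j+1}$ is injective for $j<s/2$.

For quadrics, Migliore and Nagel \cite{MN} proved this for $j=1$. Alzati and
Re \cite{AR} proved the conjecture for $n=5$, and Bricalli, Favale and Pirola
\cite{BFP} obtained the strong Lefschetz property in that case. For forms of a common degree $d$,
Beorchia and Mir\'o-Roig \cite{BM} proved injectivity for
$j+1<d+\lceil d/(n-1)\rceil$. When $n=4$, Boij, Migliore, Mir\'o-Roig and Nagel
\cite{BMMN} reached degree about $3d/2$, and settled the cases $d\leq 5$.
These are the best earlier results known to us. For fixed $d$ none of these ranges
grows with $n$, although the conjectured range does.

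Our main result, Theorem \ref{main}, is the following.

\begin{theorem*}[Injectivity of multiplication maps]
Let $n\geq 2$ and $0\leq j\leq s$. The map $\ell\colon A_j\to A_{j+1}$ is
injective, and $\ell\colon A_{s-j-1}\to A_{s-j}$ is surjective, in each of
the following cases.
\begin{enumerate}
\item All the $f_i$ are quadrics, and $\binom nj<2^{n-j}$.
\item The degrees are arbitrary, and $h_j^2<h_j+h_{j+1}+\dots+h_s$.
\item All the $f_i$ have degree $d$, and $h_j<(2d-1-j)\,d^{\,n-2}$.
\end{enumerate}
For quadrics, more generally, $\ell^a$ is injective on $A_j$ whenever
$\binom nj<2^{n-j-a+1}$.
\end{theorem*}

\begin{corollary*}
Multiplication by $\ell$ is injective on $A_j$
\begin{enumerate}
\item for $j\leq 0.227\,n$, if the $f_i$ are quadrics;
\item for $j\leq n\sqrt{\delta}/15$, where $\delta=(d_1\cdots d_n)^{1/n}$;
\item for $j\leq\bigl(2-2^{n-1}/(n-1)!\bigr)d$, if $n\geq 5$ and all the $f_i$ have
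degree $d\geq d_0(n)$.
\end{enumerate}
Every Artinian complete intersection of six quadrics has the weak Lefschetz property.
In particular, so does the Jacobian ring of every smooth cubic fourfold.
\end{corollary*}

The proof has two parts. First we attach to each degree $j$ a
\emph{terminal ideal} of length exactly $h_j$, whose part of degree $j$ is the
kernel of $\ell$. Then we use that an ideal of a complete
intersection which is nonzero in a low degree has large length.

\begin{example*}
Let $A$ be a complete intersection of six quadrics. Its Hilbert function is
\[
1,\ 6,\ 15,\ 20,\ 15,\ 6,\ 1\ .
\]
The terminal ideal for $j=2$ has length $15$. Every nonzero element of degree two
generates an ideal of length at least $2^4=16$. So the terminal ideal vanishes in
degree two, and $\ell\colon A_2\to A_3$ is injective.
\end{example*}

Both parts have antecedents. The first rests on differentiation with respect to the coefficients of
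$\ell$. It is an algebraic form of the prolongation property of projective fundamental
forms \cite{GH}, and it is close to the socle lemma of Huneke and Ulrich \cite{HU} and
to the arguments of \cite{AR,BFP}. The length bounds are of the
Cayley--Bacharach type conjectured by Eisenbud, Green and Harris \cite{EGH}. We
obtain two of them by writing forms as powers of linear forms with noncommuting coefficients,
as in \cite{Ch,HUB}. We recall the idea of taking these coefficients in a division
algebra from a 2026 announcement by OpenAI on the Eisenbud--Green--Harris conjecture,
but we have not checked that source. We therefore prove the length bounds that we need,
and claim no novelty for them. Our contribution is their use, through terminal ideals, in
the Lefschetz problem.

Section 2 introduces terminal ideals. Section 3 gives examples, including numerical
ranges. Section 4 contains the length estimates, and Section 5 the proof of the
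main theorem. Section 6 collects two quoted results and an elementary inequality.

\section{Basic properties}

Throughout, $k$ is a field of characteristic zero and $S=k[x_1,\dots,x_n]$ has the
standard grading. The length of a graded module is its dimension over the ground field.
Put
\[
K\deq k(t_1,\dots,t_n)\ ,\qquad \ell\deq t_1x_1+\dots+t_nx_n\ .
\]
Let $M$ be a graded $S$-module of finite length, and set $M_K=M\otimes_kK$. The rank of $\ell^a$
on $(M_K)_j$ equals the rank on $M_j$ of the $a$th power of a general linear form over $k$.
We therefore work with this generic form from now on.

\begin{definition}[Terminal submodules]
The $j$th terminal submodule of $M$ is
\[
N^{(j)}(M)\deq\bigoplus_{r\geq 0}\bigl(\ell^r(M_K)_j\cap\Ker\ell\bigr)\subseteq M_K\ .
\]
When $M$ is a quotient ring of $S$, we call it the $j$th terminal ideal.
\end{definition}

It is spanned by the last vectors of those homogeneous Jordan chains of $\ell$ which pass
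through degree $j$. Proposition \ref{submodule} justifies the word ``submodule''.

\begin{proposition}[Length of terminal submodules]\label{length}
Write $N=N^{(j)}(M)$. For every $a\geq 1$,
\[
\dim_K N_j+\dots+\dim_KN_{j+a-1}=\dim_K\Ker\bigl(\ell^a\colon (M_K)_j\to (M_K)_{j+a}\bigr)\ .
\]
In particular, $\dim_KN=\dim_kM_j$.
\end{proposition}

\begin{proof}
The space $N_{j+r}$ is the kernel of the surjection
$\ell^r(M_K)_j\to\ell^{r+1}(M_K)_j$. Sum over $0\leq r<a$. For the last statement, take $a$ large.
\end{proof}

\begin{proposition}[Stability under multiplication]\label{submodule}
The space $N^{(j)}(M)$ is a graded $S_K$-submodule of $M_K$.
\end{proposition}

\begin{proof}
The derivations $\partial_i=\partial/\partial t_i$ act on $M\otimes_kK$ through the second
factor. They preserve degrees and commute with $S$. Let $w=\ell^ru$, where $u\in(M_K)_j$ and
$\ell^{r+1}u=0$. Applying $\partial_i$ to the last equation gives
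\[
(r+1)\,x_i\,\ell^ru+\ell^{r+1}\partial_iu=0\ .
\]
Hence
\[
x_iw=-\frac{1}{r+1}\,\ell^{r+1}\partial_iu\ \in\ \ell^{r+1}(M_K)_j\ .
\]
Also $\ell x_iw=x_i\ell w=0$, so $x_iw\in N^{(j)}(M)$.
\end{proof}

\begin{remark}[Duality]\label{duality}
Let $A$ be a graded Artinian Gorenstein quotient of $S$ with socle degree $s$. The
pairings $A_j\times A_{s-j}\to A_s$ are perfect. So $\ell$ is injective on $A_j$ if and only if
$\ell\colon A_{s-j-1}\to A_{s-j}$ is surjective. Moreover, an ideal which is nonzero
in degree $i$ is nonzero in all degrees from $i$ to $s$. Applying this to $\Ker\ell$, we see that
injectivity on $A_j$, for some $j\leq s$, implies injectivity in all lower degrees.
\end{remark}

\section{Examples}

We first describe terminal submodules in a few cases. Then we evaluate the criteria of
Theorem \ref{main}, which is proved in Section 5.

\subsection{Monomial complete intersections}

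By \cite{St,Wa}, all Jordan chains of $\ell$ on a monomial complete intersection are symmetric
about degree $s/2$. So for $j\leq s/2$ the ideal $N^{(j)}$ is the part of $\Ker\ell$ in degrees
at least $s-j$.

\begin{example}\label{sharp}
Let $A=k[x_1,\dots,x_{2m}]/(x_1^2,\dots,x_{2m}^2)$. Let $M$ be the ideal generated by the $2^m$
products $u_1\cdots u_m$ with $u_i\in\{x_{2i-1},x_{2i}\}$. The element
\[
w=\prod_{i=1}^m(t_{2i-1}x_{2i-1}-t_{2i}x_{2i})\in(M_K)_m
\]
is killed by $\ell$, and it generates an ideal of length $2^m=\dim M_m$. Thus
$N^{(m)}(M)=A_Kw$. A single kernel vector can therefore generate the whole terminal submodule.
\end{example}

\begin{remark}
Some hypothesis on the characteristic is necessary. In characteristic two, every linear form has square zero in
$k[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, so injectivity fails in degree one for every $n$.
\end{remark}

\subsection{Quadrics}

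The inequality $\binom nj<2^{n-j}$ gives injectivity on $A_2$ for $n\geq 6$, on $A_3$ for
$n\geq 10$, on $A_4$ for $n\geq 14$, and on $A_5$ for $n\geq 19$.

\subsection{Forms of large degree}\label{large}

Suppose that all the $f_i$ have degree $d$. Fix $n$ and $0<x<1$, and put $j=\lfloor(1+x)d\rfloor$.
The Koszul complex shows that, as $d\to\infty$,
\[
h_j=\binom{j+n-1}{n-1}-n\binom{j-d+n-1}{n-1}
=\frac{(1+x)^{n-1}-nx^{n-1}}{(n-1)!}\,d^{\,n-1}+O(d^{\,n-2})\ .
\]
So part (3) of Theorem \ref{main} applies for all large $d$ as soon as
\begin{equation}\label{threshold}
(1+x)^{n-1}-nx^{n-1}<(n-1)!\,(1-x)\ .
\end{equation}
The table compares the resulting values of $j/d$ with the asymptotic ranges of \cite{BMMN,BM}.
\[
\begin{array}{c|ccccc}
n & 4 & 5 & 6 & 7 & 8\\ \hline
\text{earlier range} & 3/2 & 5/4 & 6/5 & 7/6 & 8/7\\
\text{Theorem \ref{main}} & 1.51 & 1.70 & 1.84 & 1.93 & 1.97
\end{array}
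\]

\section{Length estimates}

In this section $A=F[x_1,\dots,x_n]/(f_1,\dots,f_n)$ is a graded Artinian complete intersection
over an arbitrary field $F$ of characteristic zero; we will later take $F=K$. We write $S$ for the
polynomial ring over $F$. Lengths and Hilbert functions do not change when $F$ is enlarged. Let
\[
P\deq\{\alpha\in\mathbb Z^n\mid 0\leq\alpha_r<d_r\text{ for all }r\}\ ,
\]
ordered componentwise. The set $P_t$ of its elements with coordinate sum $t$ has $h_t$ elements.

After a suitable noncommutative extension of scalars, $A$ has a monomial basis.

\begin{lemma}[Monomial bases]\label{basis}
Let $D\neq 0$ be a finite-dimensional associative unital $F$-algebra. Put $S_D=S\otimes_FD$ and
$A_D=A\otimes_FD$. Suppose that $y_1,\dots,y_n\in(S_D)_1$ satisfy
\[
y_r^{d_r}=f_r\qquad\text{and}\qquad y_ry_{r'}=\pm\,y_{r'}y_r\ .
\]
Then the monomials $y^\alpha=y_1^{\alpha_1}\cdots y_n^{\alpha_n}$, for $\alpha\in P$, form a basis
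of the right $D$-module $A_D$.
\end{lemma}

\begin{proof}
Put $M_r=S_D/(y_1S_D+\dots+y_rS_D)$. This is a nonzero finitely generated graded $S$-module, killed
by $f_1,\dots,f_r$. We show by induction that it is Cohen--Macaulay of dimension $n-r$, with
Hilbert series $\dim D/(1-T)^{n-r}$. This is clear for $r=0$.

Assume it for some $r<n$. Then $f_{r+1},\dots,f_n$ is a system of parameters on $M_r$, so
$f_{r+1}$ is a nonzerodivisor on it. By the commutation relations, left multiplication by $y_{r+1}$
induces an $S$-linear endomorphism of $M_r$. Its $d_{r+1}$th power is $f_{r+1}$, so it is
injective. The exact sequence
\[
0\to M_r(-1)\to M_r\to M_{r+1}\to 0
\]
gives the Hilbert series of $M_{r+1}$, and shows that its depth is at least $n-r-1$. This completes
the induction.

In particular, $M_n$ is concentrated in degree zero. Thus $(S_D)_t=\sum_ry_r(S_D)_{t-1}$ for
$t\geq 1$, and the monomials in the $y_r$ span $S_D$ as a right $D$-module. In $A_D$ we have
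$y_r^{d_r}=0$, so the $y^\alpha$ with $\alpha\in P$ span $A_D$. They form a basis because
$\dim_FA_D=|P|\cdot\dim_FD$.
\end{proof}

\begin{corollary}\label{weights}
In the situation of Lemma \ref{basis}, let $J\subseteq A$ be a homogeneous ideal. There is an
order-preserving function $\varphi\colon P\to[0,1]$ such that
\[
\dim J_t=\sum_{\alpha\in P_t}\varphi(\alpha)\qquad\text{for all }t\ .
\]
If $D$ is a division algebra, then $\varphi$ takes only the values $0$ and $1$.
\end{corollary}

\begin{proof}
Let $\prec$ be the lexicographic order. For $\alpha\in P_t$, let $c(\alpha)$ be the set of those $c\in D$
for which the two-sided ideal $J\otimes D$ of $A_D$ contains an element of the form
\[
y^\alpha c+\sum_{\beta\in P_t,\ \beta\prec\alpha}y^\beta c_\beta\ .
\]
This set is a right ideal of $D$, and $\sum_{\alpha\in P_t}\dim c(\alpha)=\dim J_t\cdot\dim D$.

Let $e_r$ be the $r$th unit vector. The product $y_ry^\beta$ equals $\pm y^{\beta+e_r}$ if
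$\beta+e_r\in P$, and is zero in $A_D$ otherwise. Multiplying on the left by $y_r$, we get
$c(\alpha)\subseteq c(\alpha+e_r)$ whenever $\alpha+e_r\in P$. So
$\varphi(\alpha)=\dim c(\alpha)/\dim D$ has the required properties. For the last statement, note that
the only right ideals of a division algebra $D$ are $0$ and $D$.
\end{proof}

\begin{proposition}[Arbitrary degrees]\label{general}
For a homogeneous ideal $J\subseteq A$, the ratio $\dim J_t/h_t$ is nondecreasing for $0\leq t\leq s$.
\end{proposition}

\begin{proof}
We may assume that $F$ is algebraically closed. Then a form $f$ of degree $d$ is a sum
$l_1^d+\dots+l_p^d$ of powers of linear forms. Let $\zeta$ be a primitive $d$th root of unity, and
let $D_f$ be the algebra with generators $\epsilon_1,\dots,\epsilon_p$ and relations
\[
\epsilon_i^d=1\ ,\qquad \epsilon_{i'}\epsilon_i=\zeta\,\epsilon_i\epsilon_{i'}\quad(i<i')\ .
\]
It is a twisted group algebra of $(\mathbb Z/d)^p$, of dimension $d^p$. If $vu=\zeta uv$, then
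$(u+v)^d=u^d+v^d$, because the intermediate Gaussian binomial coefficients vanish at $\zeta$.
By induction on $p$ we obtain $(\sum_il_i\epsilon_i)^d=f$.

Take $D=D_{f_1}\otimes\dots\otimes D_{f_n}$. The $r$th factor supplies $y_r$, and the $y_r$ commute,
so Corollary \ref{weights} applies. The function $\varphi$ is a nonnegative linear combination of
indicator functions of upward closed subsets of $P$. By Theorem \ref{matching}, its average on $P_t$ is
nondecreasing in $t$.
\end{proof}

\begin{proposition}[Quadrics]\label{quadrics}
Suppose that the $f_i$ are quadrics. If a homogeneous ideal $J\subseteq A$ is nonzero in degree $e$,
then $\dim J\geq 2^{n-e}$.
\end{proposition}

\begin{proof}
We may assume that $F$ is algebraically closed. Take $n^2$ variables $X_{ri}$, and write
$X_r=(X_{r1},\dots,X_{rn})$. The $n^2$ quadrics $f_i(X_r)$ have no common zero other than the origin.
Let $C$ be the Clifford algebra of the quadratic form
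\[
\sum_{r,i}z_{ri}\,f_i(X_r)
\]
over the polynomial ring $F[z_{ri}]$, and denote its generators by $\xi_{ri}$. By Theorem
\ref{clifford}, $C$ is a domain. Put $F'=F(z_{ri})$ and $D=C\otimes_{F[z]}F'$. Then $D$ is a
finite-dimensional domain over $F'$, so it is a division algebra.

Set $y_r=\sum_ix_i\xi_{ri}$. The Clifford relations give
\[
y_r^2=g_r\deq\sum_iz_{ri}f_i(x)\ ,\qquad y_ry_{r'}=-y_{r'}y_r\quad(r\neq r')\ .
\]
The matrix $(z_{ri})$ is invertible over $F'$, so $g_1,\dots,g_n$ is a regular sequence defining
$A\otimes F'$. Apply Corollary \ref{weights} to $J\otimes F'$. Since $J_e\neq 0$, we have
$\varphi(\alpha)=1$ for some $\alpha\in P_e$. Then $\varphi=1$ on all the $2^{n-e}$ elements $\beta\geq\alpha$ of
$P=\{0,1\}^n$.
\end{proof}

The last estimate uses only commutative algebra.

\begin{proposition}[Elements killed by a linear form]\label{killed}
Suppose that $n\geq 2$ and that all the $f_i$ have degree $d$. Let $d-1\leq j\leq 2d-2$, and let
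$0\neq w\in A_j$ be killed by a nonzero linear form $l$. Then
\[
\dim Aw\geq(2d-1-j)\,d^{\,n-2}\ .
\]
\end{proposition}

\begin{proof}
The algebra $R=A/(0:w)$ is Gorenstein of socle degree $s-j$, and $\dim R=\dim Aw$. In
$\overline S=S/(l)$, general linear combinations $g_1,\dots,g_{n-1}$ of the $f_i$ form a regular
sequence. The complete intersection $A'=\overline S/(g_1,\dots,g_{n-1})$ has length $d^{\,n-1}$ and
socle degree $s-d+1$, and it surjects onto $R$.

By duality on $A'$, the ideal $\Hom_{A'}(R,A')\subseteq A'$ is a shift of the graded dual of $R$.
As $R$ is Gorenstein, this ideal is principal of length $\dim R$. Its generator has degree
\[
e=(s-d+1)-(s-j)=j-d+1\ .
\]
If $e=0$, then $\dim R=d^{\,n-1}$ and we are done. Otherwise lift the generator to a nonzero form
$u\in\overline S_e$. Together with $n-2$ general linear combinations of the $g_i$, it forms a regular
sequence. Therefore $\dim A'/(u)\leq e\,d^{\,n-2}$, and $\dim R\geq(d-e)\,d^{\,n-2}$.
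\end{proof}

\section{Injectivity of multiplication maps}

We return to a complete intersection $A$ over $k$, with the notation of the introduction.

\begin{theorem}[Injectivity of multiplication maps]\label{main}
Let $n\geq 2$ and $0\leq j\leq s$, and let $\ell$ be a general linear form. The map
$\ell\colon A_j\to A_{j+1}$ is injective, and $\ell\colon A_{s-j-1}\to A_{s-j}$ is surjective, in each of
the following cases.
\begin{enumerate}
\item All the $f_i$ are quadrics, and $\binom nj<2^{n-j}$.
\item The degrees are arbitrary, and $h_j^2<h_j+h_{j+1}+\dots+h_s$.
\item All the $f_i$ have degree $d$, and $h_j<(2d-1-j)\,d^{\,n-2}$.
\end{enumerate}
For quadrics and $a\geq 1$, the map $\ell^a$ is injective on $A_j$ whenever $\binom nj<2^{n-j-a+1}$.
\end{theorem}

\begin{corollary}\label{ranges}
Multiplication by $\ell$ is injective on $A_j$
\begin{enumerate}
\item for $j\leq 0.227\,n$, if the $f_i$ are quadrics;
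\item for $j\leq n\sqrt{\delta}/15$, where $\delta=(d_1\cdots d_n)^{1/n}$;
\item for $j\leq\bigl(2-2^{n-1}/(n-1)!\bigr)d$, if $n\geq 5$ and all the $f_i$ have
degree $d\geq d_0(n)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{six}
Every Artinian complete intersection of six quadrics has the weak Lefschetz property.
\end{corollary}

\subsection{Proof of the theorem}

Let $N=N^{(j)}(A)$. By Propositions \ref{length} and \ref{submodule}, this is a homogeneous ideal of
length $h_j$ in the complete intersection $A_K$, and $N_j$ is the kernel of $\ell$ on $(A_K)_j$. By
Remark \ref{duality}, it is enough to prove the statements on injectivity.

Suppose that the $f_i$ are quadrics and that $\ell^a$ is not injective on $(A_K)_j$. By Proposition
\ref{length}, $N_e\neq 0$ for some $e\leq j+a-1$. Proposition \ref{quadrics} gives
\[
\binom nj=\dim N\geq 2^{n-e}\geq 2^{n-j-a+1}\ .
\]
This proves the last assertion, and (1) is the case $a=1$.

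For arbitrary degrees, Proposition \ref{general} gives
\[
h_j=\sum_{t=j}^s\dim N_t\geq\frac{\dim N_j}{h_j}\,(h_j+\dots+h_s)\ .
\]
Under the hypothesis of (2) this forces $\dim N_j<1$, so $N_j=0$.

In case (3) the hypothesis implies $j\leq 2d-2$. If $j\leq d-2$, then $A$ agrees with $S$ in degrees
$j$ and $j+1$, and injectivity is clear. Otherwise a nonzero element $w\in N_j$ would satisfy
\[
h_j=\dim N\geq\dim A_Kw\geq(2d-1-j)\,d^{\,n-2}
\]
by Proposition \ref{killed}, contrary to the hypothesis. \qed

\subsection{Explicit ranges}

\begin{proof}[Proof of Corollary \ref{ranges}]
(1) Let $H(x)=-x\log_2x-(1-x)\log_2(1-x)$, so that $\binom nj\leq 2^{nH(j/n)}$. The function
$H(x)+x$ increases on $[0,1/2]$, and $H(0.227)=0.7727\ldots<0.773$. Hence $\binom nj<2^{n-j}$ for
$j\leq 0.227\,n$.

(2) We may assume that $j\geq 1$. Put $G(\tau)=(1+\tau)^{1+\tau}/\tau^\tau$. By Lemma \ref{binomial},
\[
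h_j\leq\binom{j+n}{j}\leq\frac12\,G(j/n)^n\ .
\]
The function $G$ is increasing, while $G(\tau)/\tau=(1+1/\tau)^{1+\tau}$ is decreasing and has the value
$14.62\ldots$ at $\tau=\sqrt2/15$. Since $\delta\geq 2$, it follows that
\[
G(j/n)\leq G(\sqrt\delta/15)\leq\sqrt\delta\ .
\]
Thus $h_j^2\leq\delta^n/4$. By the inequality of arithmetic and geometric means, $s\geq n(\delta-1)$, and
so $j\leq s/2$. The symmetry of the Hilbert function now gives
$h_j+\dots+h_s\geq\frac12\dim A=\delta^n/2$. So part (2) of the theorem applies.

(3) Take $x=1-2^{n-1}/(n-1)!$, which lies in $(0,1)$ for $n\geq 5$. Then
$(1+x)^{n-1}<2^{n-1}=(n-1)!\,(1-x)$, so \eqref{threshold} holds. The computation in
Section \ref{large} gives injectivity in degree $\lfloor(1+x)d\rfloor$ for large $d$. Remark
\ref{duality} gives it in the lower degrees.
\end{proof}

\begin{proof}[Proof of Corollary \ref{six}]
Here $s=6$ and $\binom62=15<16$. By the theorem and Remark \ref{duality}, the map
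$\ell\colon A_j\to A_{j+1}$ is injective for $j\leq 2$ and surjective for $j\geq 3$.
\end{proof}

\begin{remark}
The proof of (1) applies to any homogeneous ideal $M$ in a complete intersection of $n$ quadrics. It shows
that $\ell$ is injective on $M_j$ whenever $\dim M_j<2^{n-j}$. By Example \ref{sharp}, the inequality has to be
strict. To reach the middle degrees of $A$, one would need information on terminal ideals beyond their length.
\end{remark}

\section{Auxiliary results}

We used two results from the literature. The first is the normalized matching property of products of chains.

\begin{theorem}[Harper \cite{Ha}, Hsieh--Kleitman \cite{HK}]\label{matching}
Let $P$ be a product of finite chains, with levels $P_0,\dots,P_s$. For every upward closed subset
$U\subseteq P$, the ratio $|U\cap P_t|/|P_t|$ is nondecreasing in $t$.
\end{theorem}

\begin{theorem}[Aubry--Lemaire \cite{AL}; see also \cite{LB}]\label{clifford}
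Let $F$ be an algebraically closed field of characteristic zero. Let $Q_1,\dots,Q_m$ be quadratic forms in
$m$ variables whose only common zero is the origin. Then the Clifford algebra of $\sum_iz_iQ_i$ over
$F[z_1,\dots,z_m]$ is a domain.
\end{theorem}

In the language of \cite{AL}, this Clifford algebra is the enveloping algebra of the graded Lie algebra
$L_1\oplus L_2$, where $L_1=F^m$, the $z_i$ form a basis of $L_2$, and $[\xi,\xi]=2\sum_iQ_i(\xi)z_i$.
The hypothesis says that $[\xi,\xi]\neq 0$ for every nonzero $\xi\in L_1$, which is their criterion for the
absence of zero divisors.

\begin{lemma}\label{binomial}
For integers $j,n\geq 1$,
\[
\binom{j+n}{j}\leq\frac12\cdot\frac{(j+n)^{j+n}}{j^j\,n^n}\ .
\]
\end{lemma}

\begin{proof}
The terms $T_i=\binom{j+n}{i}j^in^{j+n-i}$ have sum $(j+n)^{j+n}$. We have
$T_{j+1}/T_j=j/(j+1)\geq 1/2$ and $T_{j-1}/T_j=n/(n+1)\geq 1/2$. So the sum is at least $2T_j$.
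\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~Alzati, R.~Re, \emph{Complete intersections of quadrics and the weak Lefschetz property},
Collect. Math. 70 (2019).

\bibitem{AL} M.~Aubry, J.-M.~Lemaire, \emph{Zero divisors in enveloping algebras of graded Lie algebras},
J. Pure Appl. Algebra 38 (1985).

\bibitem{BM} V.~Beorchia, R.~M.~Mir\'o-Roig, \emph{Weak Lefschetz property of equigenerated complete
intersections. Applications}, preprint (2025).

\bibitem{BMMN} M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig, U.~Nagel, \emph{On the weak Lefschetz property for
height four equigenerated complete intersections}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem{BFP} D.~Bricalli, F.~F.~Favale, G.~P.~Pirola, \emph{A theorem of Gordan and Noether via Gorenstein
rings}, Selecta Math. 29 (2023).

\bibitem{Ch} L.~N.~Childs, \emph{Linearizing of $n$-ic forms and generalized Clifford algebras},
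Linear and Multilinear Algebra 5 (1978).

\bibitem{EGH} D.~Eisenbud, M.~Green, J.~Harris, \emph{Higher Castelnuovo theory}, Ast\'erisque 218 (1993).

\bibitem{GH} P.~Griffiths, J.~Harris, \emph{Algebraic geometry and local differential geometry},
Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel, J.~Watanabe, \emph{The weak and strong Lefschetz properties
for Artinian $K$-algebras}, J. Algebra 262 (2003).

\bibitem{Ha} L.~H.~Harper, \emph{The morphology of partially ordered sets}, J. Combin. Theory Ser. A 17 (1974).

\bibitem{HUB} J.~Herzog, B.~Ulrich, J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict
complete intersections}, J. Pure Appl. Algebra 71 (1991).

\bibitem{HK} W.~N.~Hsieh, D.~J.~Kleitman, \emph{Normalized matching in direct products of partial orders},
Stud. Appl. Math. 52 (1973).

\bibitem{HU} C.~Huneke, B.~Ulrich, \emph{General hyperplane sections of algebraic varieties},
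J. Algebraic Geom. 2 (1993).

\bibitem{LB} L.~Le Bruyn, \emph{Central singularities of quantum spaces}, J. Algebra 177 (1995).

\bibitem{MN} J.~Migliore, U.~Nagel, \emph{Gorenstein algebras presented by quadrics}, Collect. Math. 64 (2013).

\bibitem{RRR} L.~Reid, L.~G.~Roberts, M.~Roitman, \emph{On complete intersections and their Hilbert functions},
Canad. Math. Bull. 34 (1991).

\bibitem{St} R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property},
SIAM J. Algebraic Discrete Methods 1 (1980).

\bibitem{Wa} J.~Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function},
Adv. Stud. Pure Math. 11 (1987).

\end{thebibliography}

\end{document}
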